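\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath, amsfonts, amssymb, amsthm, url, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{question}{Question}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\DeclareMathOperator{\conv}{conv}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\vol{\mathrm{vol}}
\def\Ent{\mathrm{Ent}}
\newcommand{\dlat}{\mathrm{d}}
\def\floor#1{\left\lfloor #1 \right\rfloor}
\def\G#1{\mathrm{G}_{#1}}

\numberwithin{equation}{section}

\begin{document}
\title[Brunn-Minkowski inequalities for arbitrary roundings]{Brunn-Minkowski and four functions inequalities for arbitrary roundings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the origin-symmetric bounded sets $C\subset\R^n$ for which the lattice point enumerator $\G{n}(\cdot)$ satisfies
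$$\G{n}\left(\frac{K+L}{2}+C\right)\geq\sqrt{\G{n}(K)\G{n}(L)}$$
for all non-empty bounded $K,L\subset\R^n$: the inequality holds as soon as it holds when $K$ and $L$ are single points.

This follows from a four functions theorem which is valid on every abelian group and for every translation equivariant operation, with no assumption of order or monotonicity. It contains the inequalities of Ahlswede-Daykin, Klartag-Lehec and Halikias-Klartag-Slomka. We also derive a nonlinear Pr\'ekopa-Leindler inequality in $\R^n$, a Brunn-Minkowski inequality in all abelian Cayley graphs, and new cases of a sumset conjecture of Matolcsi, Ruzsa, Shakan and Zhelezov.
\end{abstract}

\maketitle

\section{Introduction and notation}

We work in the Euclidean space $\R^n$, with norm $\|\cdot\|$ and Lebesgue measure $\vol(\cdot)$. The cardinality of a finite set $A$ is $|A|$, and the lattice point enumerator of a bounded set $M\subset\R^n$ is $\G{n}(M)=|M\cap\Z^n|$. The characteristic function of $M$ is written $\chi_{_M}$, and $\floor{x}$ is the coordinatewise integer part of $x\in\R^n$. Sums and differences of sets are taken in the sense of Minkowski. When non-empty sets $K,L\subset\R^n$ are given, we abbreviate
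\[
M_\lambda=(1-\lambda)K+\lambda L,\qquad \lambda\in[0,1].
\]

The letter $\Gamma$ always stands for an abelian group. For $f,g:\Gamma\longrightarrow\R_{\geq0}$ we put
\[
\Sigma f=\sum_{x\in\Gamma}f(x)\quad\text{and}\quad (f*g)(z)=\sum_{x\in\Gamma}f(x)g(z-x),
\]
allowing the value $\infty$ and agreeing that $0\cdot\infty=0$. A map $T:\Gamma\times\Gamma\longrightarrow\Gamma$ is \emph{translation equivariant} if $T(x+a,y+a)=T(x,y)+a$ for all $a,x,y\in\Gamma$, and its \emph{complement} is $T^*(x,y)=x+y-T(x,y)$. Equivalently,
\begin{equation}\label{e:tau}
T(x,y)=x+\tau(y-x)\quad\text{and}\quad T^*(x,y)=y-\tau(y-x),
\end{equation}
where $\tau:\Gamma\longrightarrow\Gamma$ is a completely arbitrary map.

\medskip

For non-empty compact sets $K,L\subset\R^n$ and $\lambda\in(0,1)$, the \emph{Brunn-Minkowski inequality} reads
\begin{equation}\label{e:BM}
\vol(M_\lambda)^{1/n}\geq(1-\lambda)\vol(K)^{1/n}+\lambda\vol(L)^{1/n}.
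\end{equation}
It has the equivalent dimension-free form
\begin{equation}\label{e:BM_mult}
\vol(M_\lambda)\geq\vol(K)^{1-\lambda}\vol(L)^{\lambda},
\end{equation}
whose functional version is the \emph{Pr\'ekopa-Leindler inequality}; see the survey \cite{G}.

Discrete counterparts have been sought in several directions. For the cardinality of sumsets, one may modify the bound \cite{GG}, enlarge one of the summands \cite{GT,HCIYN,MRSZ}, or assume that the sets are far from being lower-dimensional \cite{vH,vHKT}. For the lattice point enumerator, one may restrict to special polytopes, such as flow polytopes \cite{Ba} or totally unimodular ones \cite{LY}. For general sets, however, both \eqref{e:BM} and \eqref{e:BM_mult} break down when $\vol$ is replaced by $\G{n}$, since the midpoint of two lattice points need not be a lattice point. Iglesias, Yepes Nicol\'as and Zvavitch asked in \cite[Question~1.1]{IYZ} for the best way of enlarging $M_\lambda$ so as to restore the inequality, and they showed that adding a cube is enough.

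\begin{thm}[\cite{IYZ}]\label{t:IYZ}
For all $\lambda\in(0,1)$ and all non-empty bounded sets $K,L\subset\R^n$,
\[
\G{n}\bigl(M_\lambda+(-1,1)^n\bigr)^{1/n}\geq(1-\lambda)\G{n}(K)^{1/n}+\lambda\G{n}(L)^{1/n}.
\]
If $\lambda=1/2$ and $\G{n}(K)\G{n}(L)>0$, the same is true with the cube $[0,1]^n$.
\end{thm}

On the dimension-free side, Klartag and Lehec \cite{KL} found a discrete Pr\'ekopa-Leindler inequality in which the midpoint is rounded once down and once up. Halikias, Klartag and Slomka then placed it in a common framework with the \emph{four functions theorem} of Ahlswede and Daykin \cite{AD}.

\begin{thm}[\cite{HKS}]\label{t:HKS}
Let $T:\Z^n\times\Z^n\longrightarrow\Z^n$ be translation equivariant and monotone in the sense of Knothe. If $f,g,h,k:\Z^n\longrightarrow\R_{\geq0}$ satisfy
\[
f(x)g(y)\leq h\bigl(T(x,y)\bigr)k\bigl(T^*(x,y)\bigr)
\]
for all $x,y\in\Z^n$, then $\Sigma f\,\Sigma g\leq\Sigma h\,\Sigma k$.
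\end{thm}

Monotonicity in the sense of Knothe means that $T$ is triangular with respect to a splitting of $\Z^n$ into totally ordered groups, and monotone in each diagonal block. The basic examples are $\floor{(1-\lambda)x+\lambda y}$ and the coordinatewise minimum. Transport proofs and further variants can be found in \cite{GRST,MM,Sl}.

The proofs of Theorems \ref{t:IYZ} and \ref{t:HKS} reduce the problem to an ordered group, one coordinate or block at a time. This ties the results to a flag of sublattices, and it is the reason why cubes appear. The natural ways of rounding in a general lattice, such as passing to a nearest lattice point, have no such structure. One can also thicken the lattice points by a convex tile $D$ and apply \eqref{e:BM}, but this rounds twice and produces the correction $D-D$. We are thus led to the following form of the question in \cite{IYZ}.

\begin{question}\label{q:main}
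Which roundings give rise to a discrete Pr\'ekopa-Leindler inequality? In particular, for which sets $C$ does adding $C$ to $(K+L)/2$ yield a discrete version of \eqref{e:BM_mult}?
\end{question}

\section{Main results}

It turns out that the only obstruction is the one visible on single points.

\begin{theorem}\label{t:correction}
Let $\lambda\in(0,1)$ and let $C\subset\R^n$ be bounded. The inequality
\begin{equation}\label{e:two_sided}
\G{n}\bigl(M_\lambda+C\bigr)\,\G{n}\bigl(M_{1-\lambda}-C\bigr)\geq\G{n}(K)\G{n}(L)
\end{equation}
holds for all non-empty bounded sets $K,L\subset\R^n$ if and only if
\begin{equation}\label{e:condition}
(\lambda v+C)\cap\Z^n\neq\emptyset\quad\text{for all }v\in\Z^n.
\end{equation}
In particular, if $C=-C$, then
\begin{equation}\label{e:midpoint}
\G{n}\left(\frac{K+L}{2}+C\right)\geq\sqrt{\G{n}(K)\G{n}(L)}
\end{equation}
holds for all such $K,L$ if and only if $\frac12\Z^n\subset\Z^n+C$.
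\end{theorem}

No convexity is required of $K$, $L$ or $C$, and the statement is invariant under changes of basis, so it applies to every lattice in $\R^n$. For instance, any bounded $C$ whose lattice translates cover the space satisfies \eqref{e:condition} for every $\lambda$. This includes all bounded fundamental domains, the Voronoi cell of any lattice, and the ball of any norm whose radius is the covering radius. By Rogers' bound for lattice coverings by balls \cite{Ro}, in \eqref{e:two_sided} and \eqref{e:midpoint} one may take a suitable ellipsoid of volume $O(n\log^3n)$.

Theorem \ref{t:correction} is of the dimension-free type \eqref{e:BM_mult}, and so it does not contain Theorem \ref{t:IYZ}. This cannot be avoided: by Remark \ref{r:exponent} below, the inequality with exponent $1/n$ is false in this generality.

\smallskip

The source of Theorem \ref{t:correction} is a functional inequality, which is our main result. It says that the monotonicity assumption in Theorem \ref{t:HKS} can be dropped altogether, that $\Z^n$ can be replaced by any abelian group, and that the conclusion holds separately for each value of $x+y$.

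\begin{theorem}\label{t:main}
Let $\Gamma$ be an abelian group and let $T:\Gamma\times\Gamma\longrightarrow\Gamma$ be translation equivariant. Let $f,g,h,k:\Gamma\longrightarrow\R_{\geq0}$ be functions such that
\begin{equation}\label{e:hyp}
f(x)g(y)\leq h\bigl(T(x,y)\bigr)k\bigl(T^*(x,y)\bigr)
\end{equation}
for all $x,y\in\Gamma$. Then
\begin{equation}\label{e:conv}
(f*g)(z)\leq(h*k)(z)\quad\text{for all }z\in\Gamma,
\end{equation}
and consequently
\begin{equation}\label{e:four}
\Sigma f\,\Sigma g\leq\Sigma h\,\Sigma k.
\end{equation}
\end{theorem}

Taking characteristic functions, we see that for \emph{every} map $\tau:\Gamma\longrightarrow\Gamma$ and all finite sets $A,B\subset\Gamma$,
\begin{equation}\label{e:sets}
\bigl|\{x+\tau(y-x):x\in A,\,y\in B\}\bigr|\cdot\bigl|\{y-\tau(y-x):x\in A,\,y\in B\}\bigr|\geq|A||B|.
\end{equation}
Note that the map $(x,y)\mapsto\bigl(T(x,y),T^*(x,y)\bigr)$ may be very far from injective. Equivariance is needed: for a constant $T$, the conclusion would read $|A+B|\geq|A||B|$.

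\smallskip

In place of an induction on the dimension, we square the quantity to be estimated and group the pairs according to their difference. The idea comes from the work of Csikv\'ari and Imolay \cite{CI}. They used a squaring identity of this kind, with an induction on the number of edges, to show that the balanced in-degree sequence is the most frequent one among the orientations of an Eulerian graph. The next lemma isolates a hypothesis which survives the squaring.

\begin{lemma}\label{l:key}
Let $F,H:\Gamma\longrightarrow\R_{\geq0}$. Suppose that there is a map $\sigma:\Gamma\longrightarrow\Gamma$ such that
\begin{equation}\label{e:admissible}
F(r)F(r')\leq H\bigl(r+\sigma(r+r')\bigr)H\bigl(r'+\sigma(r+r')\bigr)
\end{equation}
for all $r,r'\in\Gamma$. Then $\Sigma F\leq\Sigma H$.
\end{lemma}

\begin{proof}
We may assume that $\Sigma H<\infty$. Since \eqref{e:admissible} is preserved when $F$ is multiplied by the characteristic function of a finite set, we may also assume that $F$ has finite support.

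Fix $N\in\N$ and let $\mathcal{P}$ be the family of all pairs $(F,H)$ such that the support of $F$ has at most $N$ points, $\Sigma H<\infty$, and \eqref{e:admissible} holds for some $\sigma$. If $(F,H)\in\mathcal{P}$, the choice $r'=r$ gives $F(r)\leq H\bigl(r+\sigma(2r)\bigr)\leq\Sigma H$, whence $\Sigma F\leq N\,\Sigma H$. So there is a least $\rho\in[0,N]$ with the property that
\[
\Sigma F\leq\rho\,\Sigma H\quad\text{for all }(F,H)\in\mathcal{P}.
\]
It remains to show that $\rho\leq1$.

Given $(F,H)\in\mathcal{P}$ and $v\in\Gamma$, define
\[
F_v(r)=F(r)F(r+v)\quad\text{and}\quad H_v(r)=H(r)H(r+v).
\]
We claim that $(F_v,H_v)\in\mathcal{P}$. The support of $F_v$ lies in that of $F$, and $\Sigma H_v\leq(\Sigma H)^2<\infty$. Now let $r,r'\in\Gamma$ and put $s=\sigma(r+r'+v)$. The pairs $(r,r'+v)$ and $(r+v,r')$ have the same sum, so \eqref{e:admissible} translates both of them by $s$. Therefore
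\[
\begin{split}
F_v(r)F_v(r')&=\bigl[F(r)F(r'+v)\bigr]\bigl[F(r+v)F(r')\bigr]\\
&\leq\bigl[H(r+s)H(r'+v+s)\bigr]\bigl[H(r+v+s)H(r'+s)\bigr]\\
&=H_v(r+s)H_v(r'+s).
\end{split}
\]
Thus $(F_v,H_v)$ satisfies \eqref{e:admissible} with the map $\sigma(\cdot+v)$, as claimed. It follows that
\[
(\Sigma F)^2=\sum_{v\in\Gamma}\Sigma F_v\leq\rho\sum_{v\in\Gamma}\Sigma H_v=\rho\,(\Sigma H)^2.
\]
Hence $\Sigma F\leq\sqrt{\rho}\,\Sigma H$ throughout $\mathcal{P}$. The minimality of $\rho$ gives $\rho\leq\sqrt{\rho}$, that is, $\rho\leq1$.
\end{proof}

\begin{remark}
For characteristic functions the lemma has a geometric meaning. Let $R,S\subset\Gamma$ be finite, and suppose that $S$ contains a translate of each of the centrally symmetric sets $R\cap(s-R)$, $s\in\Gamma$. Then $|S|\geq|R|$. Indeed, any two points $r,r'\in R$ belong to $R\cap(r+r'-R)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:main}]
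Write $T$ as in \eqref{e:tau}, fix $z\in\Gamma$ and set
\[
F(r)=f(r)g(z-r)\quad\text{and}\quad H(r)=h(r)k(z-r).
\]
Let $r,r'\in\Gamma$ and put $s=\tau(z-r-r')$. We apply \eqref{e:hyp} to $(x,y)=(r,z-r')$ and to $(x,y)=(r',z-r)$. In both cases $y-x=z-r-r'$, and so
\[
\begin{split}
F(r)F(r')&=\bigl[f(r)g(z-r')\bigr]\bigl[f(r')g(z-r)\bigr]\\
&\leq\bigl[h(r+s)k(z-r'-s)\bigr]\bigl[h(r'+s)k(z-r-s)\bigr]\\
&=H(r+s)H(r'+s).
\end{split}
\]
Since $s$ depends only on $r+r'$, Lemma \ref{l:key} gives $\Sigma F\leq\Sigma H$, which is \eqref{e:conv}. Summing over $z$ we obtain \eqref{e:four}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:correction}]
Applying \eqref{e:two_sided} to $K=\{0\}$ and $L=\{v\}$ shows that \eqref{e:condition} is necessary. Conversely, assume \eqref{e:condition} and choose a point $\tau(v)\in(\lambda v+C)\cap\Z^n$ for each $v\in\Z^n$. If $x\in K\cap\Z^n$ and $y\in L\cap\Z^n$, then
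\[
x+\tau(y-x)\in(1-\lambda)x+\lambda y+C\quad\text{and}\quad y-\tau(y-x)\in\lambda x+(1-\lambda)y-C,
\]
and both are lattice points. Hence \eqref{e:two_sided} follows from \eqref{e:sets} with $A=K\cap\Z^n$ and $B=L\cap\Z^n$. When $\lambda=1/2$ and $C=-C$, the two factors on the left of \eqref{e:two_sided} coincide, and \eqref{e:condition} becomes $\frac12\Z^n\subset\Z^n+C$.
\end{proof}

The next two remarks show that the shape of Theorem \ref{t:correction} cannot be improved.

\begin{remark}
The symmetry of $C$ is needed in \eqref{e:midpoint}. For $n=1$, $K=\{0\}$, $L=[0,1]$ and $C=(-1,0]$ we have $\G{1}(M_{1/2}+C)=1<\sqrt2$. Here $\G{1}(M_{1/2}-C)=2$, so that \eqref{e:two_sided} is an equality.
\end{remark}

\begin{remark}\label{r:exponent}
The geometric mean in \eqref{e:midpoint} cannot be replaced by the mean of order $1/n$, even for convex sets. Let
\[
C=\bigl\{x\in\R^n:\ |x_i|\leq1/2,\ |x_i-x_j|\leq1/2\ \text{ for all }i,j\bigr\}.
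\]
This set is origin-symmetric and contains $\{0,1/2\}^n$, so it satisfies \eqref{e:midpoint}. For $n=2$, $K=\{0\}$ and $L=4C$ we find $\G{2}(L)=19$ and $\G{2}(M_{1/2}+C)=7$, whereas $\sqrt7<(1+\sqrt{19})/2$.

In fact, no mean of order $p/n$ with a fixed $p>0$ is possible. Let $n=2m$, $K=\{0\}$ and
\[
L=\bigl\{x\in[0,2]^n:\ x_i\leq x_j\ \text{ whenever }i\leq m<j\bigr\}.
\]
Since $L\supset\{0,1\}^m\times\{1,2\}^m$, we have $\G{n}(L)^{1/n}\geq2$. A lattice point $y$ of $M_{1/2}+C$ lies in $\{0,1\}^n$ and satisfies $y_i\leq y_j$ for $i\leq m<j$. Thus its first $m$ coordinates are all $0$ or its last $m$ coordinates are all $1$. Hence $\G{n}(M_{1/2}+C)^{1/n}\leq2^{(m+1)/(2m)}$. This tends to $\sqrt2$, which is smaller than $\bigl((1+2^p)/2\bigr)^{1/p}$.
\end{remark}

For convex sets, \eqref{e:midpoint} can be iterated to give a version of \eqref{e:BM_mult} for every $\lambda$.

\begin{corollary}
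Let $K,L,C\subset\R^n$ be non-empty compact convex sets, with $C=-C$ and $\frac12\Z^n\subset\Z^n+C$. Then, for all $\lambda\in(0,1)$,
\begin{equation}\label{e:one_sided}
\G{n}\bigl(M_\lambda+2C\bigr)\geq\G{n}(K)^{1-\lambda}\G{n}(L)^\lambda.
\end{equation}
The factor $2$ cannot be lowered.
\end{corollary}

\begin{proof}
We may assume that $\G{n}(K)\G{n}(L)>0$. Put $N_\lambda=M_\lambda+2C$. As $0\in C$, \eqref{e:one_sided} holds for $\lambda\in\{0,1\}$. By convexity,
\[
N_\lambda=\frac{K+N_{2\lambda}}{2}+C\ \text{ if }\lambda\leq\frac12,\qquad
N_\lambda=\frac{N_{2\lambda-1}+L}{2}+C\ \text{ if }\lambda\geq\frac12.
\]
So \eqref{e:midpoint} and an induction on $j$ prove \eqref{e:one_sided} for all $\lambda\in2^{-j}\Z\cap[0,1]$. A lattice point outside the compact set $N_\lambda$ also lies outside $N_\mu$ for $\mu$ close to $\lambda$, and all these sets lie in a common bounded set. Hence $\G{n}(N_\lambda)\geq\G{n}(N_\mu)$ for such $\mu$, and the general case follows by approximation.

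Finally, let $n=1$, $K=\{0\}$, $L=[0,1]$, $C=[-1/2,1/2]$ and $0<a<2$. For small $\lambda>0$ we have $\G{1}(M_\lambda+aC)=1<2^\lambda$.
\end{proof}

By Brunn's theorem, the central section of an origin-symmetric convex body has the largest volume among all parallel sections. For lattice points this fails by an exponential factor, which has been a main difficulty in the discrete slicing problem (see \cite{AHZ,FH}). A single rounding repairs it.

\begin{corollary}
Let $K\subset\R^n$ be an origin-symmetric convex body and let $E$ be a linear subspace. Let $C\subset E$ be a bounded set such that $v/2+C$ contains a lattice point for every $v\in E\cap\Z^n$. Then, for all $t\in\R^n$,
\[
\G{n}\bigl(K\cap(E+t)\bigr)\leq\G{n}\bigl((K\cap E)+C\bigr).
\]
The inequality is sharp.
\end{corollary}

\begin{proof}
We may assume that $t\in\Z^n$. Let $\Gamma=E\cap\Z^n$ and $R=(K-t)\cap\Gamma$, and note that $(R-R)/2\subset K\cap E$. For $s\in\Gamma$ choose $\sigma(s)\in(-s/2+C)\cap\Gamma$. Then, for all $r,r'\in R$,
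\[
r+\sigma(r+r')\in\frac{r-r'}{2}+C\subset(K\cap E)+C.
\]
So Lemma \ref{l:key} applies to the characteristic functions of $R$ and of $\bigl((K\cap E)+C\bigr)\cap\Gamma$. For $K=\conv\bigl(\pm([0,1]^{n-1}\times\{1\})\bigr)$, $E=\R^{n-1}\times\{0\}$, $t=(0,\dots,0,1)$ and $C=\{0,1/2\}^{n-1}\times\{0\}$, both sides equal $2^{n-1}$.
\end{proof}

To close this section we return to the continuous setting. Since Theorem \ref{t:main} allows any rounding, it can be transferred to $\R^n$ with no regularity assumption on $\tau$.

\begin{theorem}\label{t:continuous}
Let $\tau:\R^n\longrightarrow\R^n$ be any map. Let $f,g:\R^n\longrightarrow\R_{\geq0}$ be measurable, and let $h,k:\R^n\longrightarrow\R_{\geq0}$ be upper semicontinuous with compact support. If
\[
f(x)g(y)\leq h\bigl(x+\tau(y-x)\bigr)k\bigl(y-\tau(y-x)\bigr)
\]
for all $x,y\in\R^n$, then
\[
\int_{\R^n}f\,\dlat x\int_{\R^n}g\,\dlat x\leq\int_{\R^n}h\,\dlat x\int_{\R^n}k\,\dlat x.
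\]
\end{theorem}

The choice $\tau(v)=v/2$, $h=k$ is the Pr\'ekopa-Leindler inequality at the midpoint, for such functions. Other choices give other inequalities. For example, for every $n\times n$ matrix $P$ and all non-empty compact sets $K,L\subset\R^n$,
\[
\vol\bigl((I-P)K+PL\bigr)\,\vol\bigl(PK+(I-P)L\bigr)\geq\vol(K)\vol(L).
\]

\begin{proof}[Proof of Theorem \ref{t:continuous}]
For $r>0$ let $h_r(x)=\max_{u\in[-r,r]^n}h(x+u)$, and define $k_r$ in the same way. These functions are bounded, upper semicontinuous and compactly supported, and they decrease to $h$ and $k$ as $r\to0$.

Fix $\varepsilon>0$, let $\Gamma=\varepsilon\Z^n$ and $Q=[0,\varepsilon)^n$, and take $a,b\in Q$. For $v\in\Gamma$ let $\tau'(v)$ be the point of $\Gamma$ such that $\tau(v+b-a)-\tau'(v)\in Q$. The hypothesis gives, for all $x,y\in\Gamma$,
\[
f(x+a)g(y+b)\leq h_{2\varepsilon}\bigl(x+\tau'(y-x)\bigr)k_{2\varepsilon}\bigl(y-\tau'(y-x)\bigr).
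\]
By Theorem \ref{t:main},
\[
\sum_{x\in\Gamma}f(x+a)\sum_{y\in\Gamma}g(y+b)\leq\sum_{x\in\Gamma}h_{2\varepsilon}(x)\sum_{y\in\Gamma}k_{2\varepsilon}(y),
\]
and the right-hand side does not depend on $a$ and $b$. We integrate over $a,b\in Q$. Since $h_{2\varepsilon}(x)\leq h_{3\varepsilon}(x+u)$ for $u\in Q$, and likewise for $k$, we get
\[
\int_{\R^n}f\,\dlat x\int_{\R^n}g\,\dlat x\leq\int_{\R^n}h_{3\varepsilon}\,\dlat x\int_{\R^n}k_{3\varepsilon}\,\dlat x.
\]
Now let $\varepsilon\to0$ and use dominated convergence.
\end{proof}

\section{Relations with other inequalities}

Let $\Gamma=\Z^n$. When $T$ is the coordinatewise minimum, $T^*$ is the coordinatewise maximum and \eqref{e:four} is the theorem of Ahlswede and Daykin \cite{AD}. In this case coefficientwise refinements in the spirit of \eqref{e:conv} were also known, see \cite{CP}. The choice $T(x,y)=\floor{(x+y)/2}$ gives the inequality of Klartag and Lehec \cite{KL}. Lemma \ref{l:key} has a classical special case as well: for $R\subset\{0,1\}^n$ and $\sigma(s)=-\floor{s/2}$, it is the theorem of Marica and Sch\"onheim \cite{MS} that $m$ distinct sets have at least $m$ distinct set-theoretic differences.

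\smallskip

Gozlan, Roberto, Samson and Tetali \cite{GRST}, and later Slomka \cite{Sl}, derived monotone cases of \eqref{e:four} from a convexity property of the entropy along the monotone coupling. Arguing in the opposite direction, we obtain such a property for every rounding. We write $\Ent(X)$ for the Shannon entropy of a random variable $X$.

\begin{corollary}
Let $T$ be translation equivariant on $\Gamma$, and let $\mu,\nu$ be finitely supported probability measures on $\Gamma$. There is a coupling $(X,Y)$ of $\mu$ and $\nu$ such that
\[
\Ent\bigl(T(X,Y)\bigr)+\Ent\bigl(T^*(X,Y)\bigr)\geq\Ent(X)+\Ent(Y).
\]
\end{corollary}

\begin{proof}
Let $A$ and $B$ be the supports of $\mu$ and $\nu$. By compactness, some coupling $\pi$ maximizes the left-hand side; call the maximum $m$. Let $h$ and $k$ be the laws of $T$ and $T^*$ under $\pi$. They are positive on $T(A\times B)$ and $T^*(A\times B)$, respectively. Otherwise a small step from $\pi$ towards $\mu\otimes\nu$ would increase the left-hand side, because $-t\log t$ has infinite slope at $0$.

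Put $\omega(x,y)=\log h\bigl(T(x,y)\bigr)+\log k\bigl(T^*(x,y)\bigr)$ on $A\times B$. Differentiating at $\pi$, we see that $\pi$ minimizes $\int\omega\,\dlat\pi'$ among all couplings $\pi'$, and the minimum is $-m$. By linear programming duality there are $\varphi:A\longrightarrow\R$ and $\psi:B\longrightarrow\R$ such that
\[
\varphi(x)+\psi(y)\leq\omega(x,y)\ \text{ on }A\times B\quad\text{and}\quad\int\varphi\,\dlat\mu+\int\psi\,\dlat\nu=-m.
\]
Let $f=e^\varphi$ on $A$ and $g=e^\psi$ on $B$, both extended by zero. Theorem \ref{t:main} gives $\Sigma f\,\Sigma g\leq1$. By Jensen's inequality, $\Ent(X)+\int\varphi\,\dlat\mu\leq\log\Sigma f$, and similarly for $Y$. Adding the two inequalities yields $\Ent(X)+\Ent(Y)-m\leq0$.
\end{proof}

Next, let $d$ be the distance in a connected Cayley graph of $\Gamma$, taken with respect to any symmetric generating set. For $A,B\subset\Gamma$ and $\lambda\in(0,1)$, let $[A,B]_\lambda$ consist of the points $m$ for which there are $a\in A$ and $b\in B$ with
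\[
d(a,m)+d(m,b)=d(a,b)\quad\text{and}\quad\bigl|d(a,m)-\lambda d(a,b)\bigr|\leq1/2.
\]
Ollivier and Villani \cite{OV} proved a Brunn-Minkowski inequality for midpoints in the discrete hypercube, with an additional curvature term. Without that term, which the group $\Z$ already rules out, the inequality holds in every abelian Cayley graph.

\begin{corollary}
For all non-empty finite sets $A,B\subset\Gamma$ and all $\lambda\in(0,1)$,
\[
\bigl|[A,B]_\lambda\bigr|\,\bigl|[A,B]_{1-\lambda}\bigr|\geq|A||B|.
\]
In particular, $\bigl|[A,B]_{1/2}\bigr|\geq\sqrt{|A||B|}$.
\end{corollary}

\begin{proof}
For each $v\in\Gamma$ choose $\tau(v)\in[\{0\},\{v\}]_\lambda$. Then $v-\tau(v)\in[\{0\},\{v\}]_{1-\lambda}$, so the two sets in \eqref{e:sets} are contained in $[A,B]_\lambda$ and $[A,B]_{1-\lambda}$.
\end{proof}

Maurey \cite{Ma} deduced from the Pr\'ekopa-Leindler inequality that the Gaussian measure satisfies an infimum convolution inequality with cost $\|v\|^2/4$. Rounding to a nearest point gives an analogue on an arbitrary lattice $\Lambda\subset\R^n$. Let $\gamma$ be the probability measure on $\Lambda$ proportional to $e^{-\|x-a\|^2/2}$, where $a\in\R^n$, and for $v\in\Lambda$ put
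\[
c(v)=\frac14\left(\|v\|^2-\min_{w\in v+2\Lambda}\|w\|^2\right).
\]

\begin{corollary}
If $\varphi,\psi:\Lambda\longrightarrow\R\cup\{-\infty\}$ satisfy $\varphi(x)+\psi(y)\leq c(y-x)$ for all $x,y\in\Lambda$, then
\[
\int e^\varphi\,\dlat\gamma\int e^\psi\,\dlat\gamma\leq1.
\]
\end{corollary}

\begin{proof}
Let $w(v)$ be a shortest vector of $v+2\Lambda$, and define $T$ by \eqref{e:tau} with $\tau(v)=\bigl(v-w(v)\bigr)/2\in\Lambda$. The points $T(x,y)$ and $T^*(x,y)$ have sum $x+y$ and differ by $w(y-x)$. By the parallelogram law,
\[
e^{c(y-x)}\gamma(x)\gamma(y)=\gamma\bigl(T(x,y)\bigr)\gamma\bigl(T^*(x,y)\bigr).
\]
Apply Theorem \ref{t:main} with $f=e^\varphi\gamma$, $g=e^\psi\gamma$ and $h=k=\gamma$.
\end{proof}

We finish with sumsets. For non-empty finite sets $A,B\subset\Z^n$ one has
\begin{equation}\label{e:cube}
\bigl|A+B+\{0,1\}^n\bigr|^{1/n}\geq|A|^{1/n}+|B|^{1/n},
\end{equation}
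see \cite[Lemma~2.4]{GT} and \cite[Theorem~3.2]{IYZ}. Matolcsi, Ruzsa, Shakan and Zhelezov \cite{MRSZ} investigated which sets can play the role of the cube. Their \emph{log-span conjecture} asserts that
\begin{equation}\label{e:log_span}
|A+B+U|\geq|U|\sqrt{|A||B|}
\end{equation}
whenever each $j$-dimensional affine subspace contains at most $2^j$ points of $U$. They proved it for subsets of \emph{quasicubes}, which are sets built recursively from two layers lying on parallel hyperplanes.

Every set of points that are pairwise distinct modulo $2$ satisfies the hypothesis of the conjecture. For these sets our method gives \eqref{e:log_span} up to a reflection.

\begin{theorem}\label{t:sumset}
Let $A,B,U\subset\Z^n$ be non-empty finite sets, and suppose that $U$ meets $N$ cosets of $2\Z^n$. Then
\begin{equation}\label{e:sumset}
|A+B+U|\,|A+B-U|\geq N^2|A||B|.
\end{equation}
In particular, \eqref{e:log_span} holds for every centrally symmetric set $U$ whose points are pairwise distinct modulo $2$. The inequality is sharp.
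\end{theorem}

For $n\geq3$, a generic centrally symmetric complete system of residues modulo $2$ does not lie on two parallel hyperplanes, and so it is not a subset of a quasicube. The proof needs a variant of Lemma \ref{l:key} that keeps track of all the cosets at once. Below, $c$ runs over the cosets of $2\Z^n$ in $\Z^n$.

\begin{lemma}\label{l:cosets}
Let $R,U\subset\Z^n$ be non-empty finite sets, with $U$ meeting $N$ cosets of $2\Z^n$, and let $S=R-R+U$. Then
\[
\sum_c\min\bigl\{|S\cap c|,|R|\bigr\}\geq N|R|.
\]
\end{lemma}

\begin{proof}
Denote the sum by $\Phi$. We use induction on $|R|$, for all $U$ simultaneously. If $|R|=1$, then $S=U$ and $\Phi=N$.

Let $|R|\geq2$. For $v\in R-R$ put
\[
R_v=R\cap(R-v)\quad\text{and}\quad S_v=R_v-R_v+(U-v).
\]
If $r,r'\in R_v$ and $u\in U$, then both $r-(r'+v)+u$ and $(r+v)-r'+u$ belong to $S$. So each $s\in S_v\cap c$ gives a pair $(s,s+2v)\in(S\cap c)^2$, and this pair determines $s$ and $v$. Therefore
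\[
\sum_v|S_v\cap c|\leq|S\cap c|^2,\qquad\text{while}\qquad\sum_v|R_v|=|R|^2.
\]
Consequently,
\[
\sum_v\min\bigl\{|S_v\cap c|,|R_v|\bigr\}\leq\min\bigl\{|S\cap c|,|R|\bigr\}^2\leq|R|\min\bigl\{|S\cap c|,|R|\bigr\}.
\]
We sum this over $c$. On the left, $v=0$ contributes $\Phi$. For $v\neq0$ we have $1\leq|R_v|<|R|$ and $U-v$ meets $N$ cosets, so by induction $v$ contributes at least $N|R_v|$. Thus
\[
\Phi+N\bigl(|R|^2-|R|\bigr)\leq|R|\,\Phi,
\]
and dividing by $|R|-1$ after rearranging gives $\Phi\geq N|R|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sumset}]
Let $W=A+B+U$ and $W'=A+B-U$. For $z\in A+B$ put
\[
R^z=A\cap(z-B)\quad\text{and}\quad S^z=R^z-R^z+(U+z).
\]
If $s=r-r'+u+z$ with $r,r'\in R^z$ and $u\in U$, then
\[
s=r+(z-r')+u\in W\quad\text{and}\quad 2z-s=r'+(z-r)-u\in W'.
\]
These two points lie in the same coset of $2\Z^n$, and they determine $z$. Hence $\sum_z|S^z\cap c|\leq|W\cap c|\,|W'\cap c|$ for every $c$. Moreover, $\sum_z|R^z|=|A||B|$. Applying Lemma \ref{l:cosets} to each $R^z$, and then the Cauchy-Schwarz inequality, we obtain
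\[
\begin{split}
N|A||B|&\leq\sum_c\sum_z\min\bigl\{|S^z\cap c|,|R^z|\bigr\}\leq\sum_c\min\bigl\{|W\cap c|\,|W'\cap c|,\ |A||B|\bigr\}\\
&\leq\sqrt{|A||B|}\sum_c\sqrt{|W\cap c|\,|W'\cap c|}\leq\sqrt{|A||B|}\sqrt{|W||W'|}.
\end{split}
\]
This is \eqref{e:sumset}. If $U$ is centrally symmetric, then $-U$ is a translate of $U$, so $|W'|=|W|$. Equality holds when $A=B=\{0\}$ and $|U|=N$.
\end{proof}

The log-span conjecture itself remains open, and we do not know whether $A+B-U$ can be replaced by $A+B+U$ in \eqref{e:sumset}. We also leave open whether \eqref{e:cube} depends on the cube only through its residues.

\begin{question}
Let $U\subset\Z^n$ be a complete system of residues modulo $2$. Is it true that
\[
|A+B+U|^{1/n}\geq|A|^{1/n}+|B|^{1/n}
\]
for all non-empty finite sets $A,B\subset\Z^n$?
\end{question}

\end{document}
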